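\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\textbf{Proof: }\ignorespaces}
  {\hspace*{\fill}$\Box$\medskip}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand\re{\operatorname{Re}}
\newcommand\la{\mathsf a}
\newcommand\lb{\mathsf b}
\newcommand\lc{\mathsf c}
\newcommand\lm{\mathsf m}
\newcommand\lo{\mathsf o}

\title{Undecidability of Curved Folds: \\ How Paper Counts Between Creases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm can decide whether a finite crease pattern folds, in the standard model of piecewise-$C^2$ paper that neither stretches nor intersects itself. This holds for polygonal paper with holes, with rational vertices, when all creases are straight except for 44 translates of three fixed quartic arcs. It follows that some crease patterns cannot be folded even though the usual axioms of mathematics, if sound, cannot prove it.

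The proof rests on a complete analysis of a pleat with two curved creases as one fold angle approaches $180^\circ$. Its rule segments obey the equation of a damped oscillator. One choice of proportions produces an approximately geometric sequence, and another computes a logarithm. Together they let paper represent arbitrary integers, and parallel straight creases then test any Diophantine equation.
\end{abstract}

\section{Introduction}

Score a few curves on a sheet of paper, pinch them, and the sheet springs into a smooth sculptural shape. Whether that shape exists as a mathematical object is another matter. Demaine, Demaine, Hart, Price, and Tachi \cite{hypar} set down a precise model of ideal paper, and showed that the pleated hyperbolic paraboloid has no folding in it. They conjectured that pleats along concentric curves do fold, and remarked that they knew no existence proof for any model with more than one curved crease. Behind these examples lies the basic question of the subject: given a crease pattern, how can we tell whether it folds?

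For curved creases, answers have come one family at a time. A narrow strip around a single crease is well understood \cite{FT}. Lens tessellations fold \cite{lens}, and so do sufficiently close rescaled copies of a closed convex crease \cite{Alese}. Compatibility conditions are known for patterns whose rule segments are prescribed in advance \cite{conic,Mundilova}. No general criterion has been found.

For straight creases and planar faces, the question is hard but solvable. Flat foldability and rigid foldability are NP-hard \cite{BH,rigid}. On the other hand, a folded state with planar faces is described by finitely many real numbers, so its existence can be decided by Tarski's algorithm \cite{Tarski}. Universal computation \cite{HZ} and undecidability \cite{Eppstein} have been obtained for flat folding, but with infinitely many creases.

\paragraph{Our results.}
We prove that, in the model of \cite{hypar}, it is undecidable whether a finite crease pattern folds (Theorem~\ref{main}). Thus there is no effective general criterion. The result persists when mountains and valleys are prescribed, and it implies that no sound axiom system can prove all true nonexistence statements. To our knowledge this is the first undecidability theorem for the foldability of finite crease patterns.

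We reduce from Hilbert's tenth problem. Polynomial arithmetic is the easier half: paper with parallel creases and holes behaves like a planar linkage, and we adapt Kempe's linkages to it. The main difficulty is to produce arbitrarily large integers from a fixed pattern. The obvious source, a face that winds around many times, tends to make the paper pass through itself. We instead find a pleat whose three faces stay almost planar, but whose rule segments sway back and forth more and more often as one crease closes up. We assume nothing about the rule segments; the pattern forces them.

Our paper has holes, as the model permits. We do not know whether the problem remains undecidable on a square.

\section{Structure of Folded Faces}

To show that a pattern does not fold, we must control all of its foldings, including unintended ones. This section collects the tools. We begin by spelling out the model of \cite{hypar}.

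\begin{definition}
A \emph{piece of paper} is a compact connected polygonal 2-manifold in the plane. A \emph{crease pattern} is a finite graph embedded in it whose edges, the \emph{creases}, are $C^2$ arcs. The creases divide the paper into \emph{faces}. As the input to an algorithm, a pattern has rational vertices, and its creases are polynomial arcs with rational coefficients.
\end{definition}

\begin{definition}\label{proper}
A \emph{proper folding} is an injective map $F$ from the paper to $\R^3$ that preserves the lengths of paths and has the following properties.
\begin{enumerate}
\item[(a)] $F$ is $C^1$ in the interior of each face.
\item[(b)] Finitely many $C^2$ arcs cut the faces into pieces such that $F$ is $C^2$ on each closed piece, apart from finitely many exceptional points.
\item[(c)] The fold angle $\rho$ differs from $0$ and $\pm180^\circ$ at every \emph{regular} crease point, meaning one that is not a vertex, an exceptional point, or an endpoint of an arc in (b).
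\end{enumerate}
\end{definition}

Exceptional points include cone apices and kinks in creases. They may occur anywhere on a crease. An interior point of a face is \emph{parabolic} if $F$ is $C^2$ near it and the second fundamental form is nonzero there. We use two known results.

\begin{proposition}{\rm\cite[Proposition 1 and Corollary 7]{hypar}}
Each parabolic point lies on a unique segment that extends to the boundary of its face in both directions and on which $F$ is affine. The interior points of this segment are all parabolic, and $dF$ is constant along it.
\end{proposition}

We reserve the term \emph{rule segment} for these segments. By uniqueness, they do not cross. The \emph{concave} side of a curved crease is the side containing its center of curvature.

\begin{proposition}{\rm\cite{FT}; see also \cite{lens,Alese}}\label{crease}
At a regular point of a crease with curvature $\kappa$, the normal curvatures of the crease on its two sides are $\pm\kappa\tan(\rho/2)$. If $\kappa\ne0$, then exactly one rule segment leaves the point on each side. Their angles with the forward tangent, $\beta_+$ on the concave side and $\beta_-$ on the convex side, vary continuously in $(0,\pi)$. If $\psi$ is the angle through which the unfolded crease has turned, then
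\begin{equation}\label{ft}
\frac{d}{d\psi}\log\left|\sin\frac\rho2\right|=\frac{\cot\beta_+-\cot\beta_-}{2}.
\end{equation}
\end{proposition}

Call a segment in the paper \emph{taut} if $F$ preserves the distance between its endpoints. Call a region \emph{rigid} if $F$ acts on it as a rigid motion. Part (c) of the next lemma is essentially \cite[Theorems 9 and 10]{hypar}.

\begin{lemma}\label{taut}
Let $F$ be a proper folding.
\begin{enumerate}
\item[(a)] A convex polygon in the paper is rigid if $F$ preserves all distances between its corners.
\item[(b)] No rule segment crosses a taut segment, or ends at an interior point of a taut segment on the boundary of its face.
\item[(c)] A polygonal region within a face is rigid if it is bounded by straight creases and taut segments.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $z=\sum t_iz_i$ be a convex combination of the corners. Then
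\[
\sum t_i|F(z)-F(z_i)|^2=\Big|F(z)-\sum t_iF(z_i)\Big|^2+\sum t_i|z-z_i|^2 .
\]
Since $F$ does not increase distances within the polygon, $F(z)=\sum t_iF(z_i)$.

For (b), suppose that a rule segment meets a taut segment $ab$ at $k=ta+(1-t)b$. Take $a$, $b$, and a point $z$ of the rule segment close to $k$. The identity
\[
t|z-a|^2+(1-t)|z-b|^2=|z-k|^2+t(1-t)|a-b|^2
\]
holds before and after folding, with the same right side. So $za$ and $zb$ are taut, and the triangle $zab$ is rigid. But it contains parabolic points.

For (c), Proposition~\ref{crease} shows that a straight crease is taut between consecutive irregular points. By (b), rule segments can reach the boundary of the region at only finitely many points. The open set of parabolic points is thus covered by finitely many segments, so it is empty. Hence $F$ is affine on every piece, and being $C^1$, on the whole region.
\end{proof}

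The next lemma is the observation of \cite{lens} that a cone of rule segments kinks a crease.

\begin{lemma}\label{nocone}
Let $k$ be an interior point of the paper and of a $C^1$ curve of creases whose image is also $C^1$. Then three rule segments on one side of the curve cannot all end at $k$.
\end{lemma}
\begin{proof}
The outer two would divide the straight angle at $k$ into three angles. Folding increases none of them, and their images sum to at least $180^\circ$ by the spherical triangle inequality. So all three are preserved. By Lemma~\ref{taut}(a), a small triangle between the outer two segments is rigid, and it cannot contain the third.
\end{proof}

Finally we must keep rule segments from returning to the crease they left. Nested rule segments are also used in \cite{lens}; here we need an argument that tolerates kinks.

\begin{lemma}\label{nochord}
Let $C$ be the graph of a concave $C^1$ function with slopes in $[-1/2,0]$, made of a crease $\gamma$ with nonzero curvature in its interior and two straight creases extending it. Suppose that whenever the face below $C$ contains a chord of $C$, it contains the cap between that chord and~$C$. If $\beta_-$ is bounded away from $0$ and $\pi$ on $\gamma$, then no rule segment leaving a regular point of $\gamma$ on the concave side ends on $C$.
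\end{lemma}
\begin{proof}
Suppose that one does. Parametrize $\gamma$ by $\psi$, and let $I$ be the open interval of $\gamma$ cut off by this chord. The rule segment from each regular point of $I$ is trapped in the cap, so it too is a chord. It points forward ($\beta_+<\pi/4$) or backward ($\beta_+>3\pi/4$), and the choice changes only at irregular points. Hence there is a $\psi_0$ in the closure of $I$ such that chords from points of $I$ just before $\psi_0$ point forward, and those from points of $I$ just after $\psi_0$ point backward.

For small $r>0$, consider those of the two points $\psi_0\pm r$ that lie in $I$. The chord from one of them has both ends in the range $[\psi_0-r,\psi_0+r]$ of turning angles. If both points lie in $I$, this is because their chords do not cross; if only one does, it is because its chord stays in the cap. That chord makes an angle of at most $2r$ with $\gamma$. Let $\Lambda(r)$ be the sum of $\log|\sin(\rho/2)|$ over the points considered. By \eqref{ft},
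\[
\Lambda'(r)\le-\tfrac12\cot 2r+O(1).
\]
So $\Lambda(r)\to+\infty$ as $r\to0$, although $\Lambda\le0$.
\end{proof}

\section{How Parallel Creases Compute}

This section uses only straight creases. Viewing a parallel-crease model as a linkage is familiar from pop-up design \cite{popup}, and the parallelograms and antiparallelograms below go back to Kempe \cite{Kempe,KM}. We need versions that can be cut from one flat sheet and that have no unintended states.

Fix a small rational $\eps\le10^{-3}$, to be specified in Section~\ref{existence}. A \emph{flap} on a segment is an isosceles triangle with that base and with height $\eps$ times its length, attached along a crease. Flaps turn boundary edges into creases, so that Lemma~\ref{taut}(c) applies. A \emph{splint} is a flap whose other two sides carry flaps. A splint is rigid, so its base is taut.

\begin{definition}
A \emph{wall} is a connected union of labeled cells $[j,j+1]\times[\frac k{16},\frac{k+1}{16}]$, with a flap on every free side of a cell. Horizontally adjacent cells have the same label. Vertically adjacent cells are separated by a crease exactly when their labels differ. Columns are alternately \emph{full} columns and \emph{gap} columns, and every cell of a gap column has a neighbor in both adjacent columns.
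\end{definition}

In a proper folding, every face of a wall other than a flap is rigid, and adjacent faces share a horizontal line. So after a rigid motion, each is mapped by
\[
(x,y)\mapsto(x,\ \omega+\zeta y)\in\R\times\C,\qquad|\zeta|=1 .
\]
We call $\zeta$ the \emph{direction} of the face and of its cells. The projection of a column to $\C$ is its \emph{profile}.

We build walls from right to left, and read each full column upward as a word. To \emph{rewrite} a subword as another of the same length, add a gap column that omits it, and then a full column with the replacement. If there are cells below and above the subword, this creates a hole, and the hole closes up exactly when the old and new subwords have the same sum of directions. A \emph{letter} is a pair of consecutive cells with the same label.

\begin{definition}
A \emph{system} consists of a finite set of labels, including a special label $\lm$, and finitely many equations $\sum_\ell n_\ell\zeta_\ell=0$ with integer coefficients satisfying $\sum_\ell n_\ell=0$. A \emph{solution} consists of pairwise distinct unit complex numbers $\zeta_\ell$ satisfying the equations, with $\zeta_\lm=1$. It is \emph{shallow} if $\re\zeta_\ell\ge1/7$ for all $\ell$.
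\end{definition}

\begin{lemma}\label{wall}
Consider a system and a word $W$ of letters. Suppose that, among the inner letters of $W$ (all but the first and last), each label occurs more often than the sum of the absolute values of all coefficients. Then one can construct a wall with rightmost column $W$ such that:
\begin{enumerate}
\item[(a)] in every proper folding, after a rotation, the directions of the inner letters of $W$ are given by a solution;
\item[(b)] every shallow solution gives an isometric embedding of the wall with its flaps unfolded.
\end{enumerate}
\end{lemma}
\begin{proof}
The first and last letters never move. We exchange two adjacent inner letters with different labels $\la,\lb$ by four rewrites of two cells each:
\[
\la\la\lb\lb\to\la\lb\la\lb\to\lb\la\la\lb\to\lb\la\lb\la\to\lb\lb\la\la .
\]
Two unit vectors with a nonzero sum are determined by that sum up to order. So each step either exchanges two directions or leaves all directions in place. In each step, some two consecutive cells have equal labels in one column and different labels in the other. Leaving the directions in place would therefore give a fold angle of $0$. Hence letters carry their directions with them.

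First sort the inner letters. All those with label $\ell$ now lie in one face, so they have a common direction $\zeta_\ell$, and they had it in $W$. Next reverse the order of the labels. Any two labels become adjacent at some time, so the $\zeta_\ell$ are distinct. Then, for each equation, bring together $n_\ell$ letters of each label with $n_\ell>0$, rewrite them as $-n_\ell$ letters of each label with $n_\ell<0$, and sort again. Old letters of every label remain, so the sort forces each new letter to have the direction of its label. The rewrite thus enforces the equation. This proves (a).

For (b), give each cell the direction of its label. All holes close up. The map preserves $x$, so it suffices to check each cross-section $x=\text{const}$. The profile of a full column is a graph over the real axis, with each cell covering a length of at least $1/112$. Any cross-section consists of parts of the profile of a nearest full column, together with prolongations of some cells by at most $\eps$. A prolongation either passes an end of the profile or lies over the next cell only. In the second case it follows that cell, with the same parametrization by $y$, or leaves it at once. So the map is injective.
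\end{proof}

\begin{lemma}\label{arithmetic}
Given a set $S\subseteq(0,\frac12)^k$ that is semialgebraic over $\mathbb Q$, one can construct finitely many systems, each with designated labels $\ell_1,\dots,\ell_k$ (not necessarily distinct), such that:
\begin{enumerate}
\item[(a)] every solution of each system has $(1-\re\zeta_{\ell_j})_j\in S$;
\item[(b)] any unit numbers $\zeta_{\ell_1},\dots,\zeta_{\ell_k}$ with $(1-\re\zeta_{\ell_j})_j\in S$ extend to a shallow solution of one of the systems.
\end{enumerate}
\end{lemma}
\begin{proof}
For now, let unknowns coincide unless we forbid it. Represent a real variable $v$ by five unit unknowns satisfying
\[
1+2z=r'+2r,\qquad 2+z^*=2r''+r,\qquad r\ne z,\quad r\ne z^* .
\]
Two circles with different centers meet in at most two points. So the first equation forces $(r',r)$ to be the mirror image of $(1,z)$ in the line spanned by $1+2z$, and similarly for the second. This gives
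\[
r=\frac{1+2z}{z+2}=\frac{2+z^*}{2z^*+1},\qquad r'=zr,\qquad r''=z^*r .
\]
Hence $z^*=\bar z$ and $z\ne\pm1$, and every such $z$ occurs. Put $v=1-\re z=1-(z+z^*)/2$. If $0<v<1/2$, then all five unknowns have real part at least $1/7$, the value of $\re zr$ at $v=1/2$.

Any homogeneous rational linear equation among variables is now an equation of the permitted kind. Also $1-\re r=v/(9-4v)$, so by using $r$ as the unknown $z$ of a new variable we obtain $v'=v/(9-4v)$. Requiring $v'=v/8$ produces the constant $v=1/4$, and hence all rational affine equations.

Store a number $t\in(-1,1)$ as $v=(1-t)/4$. Then $1/(8+t)=(1+4v')/9$. We can therefore impose $t'=t^2/8$, in the form
\[
\frac1{8+t}+\frac1{8-t}=\frac2{8-t'} .
\]
We can also impose $t\ne0$, by forbidding its unknown $z$ to equal the unknowns $z,z^*$ of the constant. Affine equations and squaring evaluate any rational polynomial, and on a bounded domain all intermediate values can be scaled into $(-1,1)$. An inequality $g>0$ becomes $g=Kt^2$ with $t\ne0$, for a large integer $K$. Thus we can express any set defined by polynomial equations and strict inequalities, and $S$ is a finite union of such sets.

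Finally, for each of these sets and each pattern of coincidences among the unknowns that is not forbidden, identify the coinciding unknowns and output the resulting system.
\end{proof}

\section{How a Curved Pleat Folds}

Let $d$ be $5/4$ or $9/8$, and let $s_0>0$ be a sufficiently small rational number. Our curved creases are
\[
\gamma_1(s)=\Big(s+\frac{s^3}3,\ -\frac{s^4}{12d}\Big),\qquad
\gamma_2(s)=\Big(s+\frac{s^3}3,\ 1-3s^2+\frac{s^4}6\Big),\qquad 0\le s\le s_0 .
\]
Both are graphs of concave functions, with nonzero curvature for $s>0$. Write $P_i=\gamma_i(0)$ and $Q_i=\gamma_i(s_0)$. The tangent lines at $Q_1$ and $Q_2$ meet at a point $V$ far to the right. Refer to Figure~\ref{fig}, and put
\[
\begin{aligned}
N_1&=(-1,0), & B_1&=(-\tfrac12,-d), & A_1&=(0,-d),\\
N_2&=(-1,1), & B_2&=(-\tfrac12,6), & A_2&=(0,6).
\end{aligned}
\]
Let $C_i$ be the $C^1$ curve of creases made of $N_iP_i$, $\gamma_i$, and $Q_iV$. The \emph{middle face} $M$ lies between $C_1$ and $C_2$. The \emph{outer face} $O_i$ is bounded by $C_i$ and the polygonal path $VA_iB_iN_i$.

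\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\fill[black!25] (-1,0)--(-1,-1.6)--(-.5,-1.6)--cycle;
\fill[black!25] (-1,1)--(-1,2.8)--(-.5,2.8)--cycle;
\fill[black!25] (-2.4,0) rectangle (-1.7,1);
\fill[black!25] (-3.8,-.25) rectangle (-3.1,.65);
\draw (-5.2,2.8)--(0,2.8)--(7,-.9)--(0,-1.6)--(-4.5,-1.6)--(-4.5,-.25)--(-5.2,-.25);
\draw[thick] (-5.2,1)--(0,1) .. controls (.5,1) and (1,.9) .. (1.5,.75)--(7,-.9);
\draw[thick] (-3.1,0)--(0,0) .. controls (.8,0) and (1,0) .. (1.5,-.075)--(7,-.9);
\draw[thick] (-4.5,-.25)--(-3.8,-.25) (-5.2,.2)--(-3.8,.2) (-5.2,.65)--(-3.8,.65);
\draw[dotted] (0,-1.6)--(0,2.8) (0,-1.6)--(.75,0)--(.75,.93)--(0,2.8)
  (0,-1.6)--(1.5,-.075)--(1.5,.75)--(0,2.8);
\node[below] at (.1,-1.6) {$A_1$}; \node[below] at (-.55,-1.6) {$B_1$};
\node[above] at (.1,2.8) {$A_2$}; \node[above] at (-.55,2.8) {$B_2$};
\node at (-1.1,.22) {$N_1$}; \node at (-1.1,.76) {$N_2$};
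\node at (-.25,-.25) {$P_1$}; \node at (-.25,1.25) {$P_2$};
\node at (1.7,-.38) {$Q_1$}; \node at (1.75,.98) {$Q_2$};
\node[right] at (7,-.9) {$V$};
\node at (2.4,.15) {$M$}; \node at (3,-.85) {$O_1$}; \node at (2.8,.85) {$O_2$};
\node at (-2.75,.5) {$M'$}; \node at (-2.75,-.9) {$O_1'$}; \node at (-2.75,1.9) {$O_2'$};
\node at (-4.5,-.03) {$\la$}; \node at (-4.5,.43) {$\lb$};
\end{tikzpicture}
\caption{The pleat, not to scale. Holes are gray, dotted lines indicate the ruling, and flaps and splints are omitted.}
\label{fig}
\end{figure}

To the left of $x=-1$ we add six columns of wall. Columns 1 and 3 span $-d\le y\le6$ and read $\lo^{8d}\lm^8\lc^{40}$ in letters. Column 2 omits the letters $\lm$. Columns 4 and 5 rewrite $\lo\lm^5$ as $\la^3\lb^3$. Column 6 omits the remaining letters $\lo$, and will be attached to a larger wall. The cells labeled $\lm$ in column 1 are part of the face $M$. Call the faces in column 3 $O_1'$, $M'$, and $O_2'$.

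Finally, for each $i$, put one splint on $A_iV$ and one on the horizontal segment from $A_i-(2,0)$ to~$A_i$. The part of the latter that borders the triangular hole gets a flap. The edges $B_iN_i$ stay free. We call the result a \emph{pleat}.

The faces $O_1'$, $M'$, $O_2'$ are rigid. Let $\rho_i$ be the fold angle between $O_i'$ and $M'$, and call $(\cos\rho_1,\cos\rho_2)$ the \emph{state} of the pleat. If $M'$ has direction $1$, then column 6 reveals the state:
\begin{equation}\label{read}
\cos\rho_1=3\re\zeta_\la+3\re\zeta_\lb-5,\qquad\cos\rho_2=\re\zeta_\lc .
\end{equation}

\begin{lemma}\label{ruling}
In every proper folding of a pattern containing a pleat:
\begin{enumerate}
\item[(a)] every segment from $A_i$ to $C_i$ is taut;
\item[(b)] the parts of $O_1,M,O_2$ with $-1\le x\le0$ undergo the same rigid motions as $O_1',M',O_2'$;
\item[(c)] there is an increasing homeomorphism $u$ of $[0,s_0]$ such that, for all but finitely many $s$, the function $u$ is $C^1$ near $s$ and a rule segment joins the regular points $\gamma_1(s)$ and $\gamma_2(u(s))$.
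\end{enumerate}
\end{lemma}
\begin{proof}
The horizontal splint makes $A_i$ and $B_i$ move with $O_i'$, as does $N_i$. So the triangle $A_iB_iN_i$ moves with $O_i'$ by Lemma~\ref{taut}(a). The motions of $O_i'$ and $M'$ agree on the horizontal line through $N_i$. Hence $A_iN_i$ and $N_1N_2$ are taut, and so is $A_iV$. By Lemma~\ref{taut}(b), these segments block rule segments.

A rule segment from $\gamma_2$ into $O_2$ is on the convex side and cannot return to $C_2$. So it ends at $A_2$. The triangles $A_2N_2P_2$ and $A_2Q_2V$ are then rigid by Lemma~\ref{taut}(c), which proves (a) for $i=2$. In particular the straight parts of $C_2$ are taut. By Lemma~\ref{nochord}, no rule segment from $\gamma_2$ into $M$ returns to $C_2$.

A rule segment from $\gamma_1$ into $M$ is on the convex side, so it ends on $C_2\setminus\{V\}$, and hence on $\gamma_2$ or at $N_2$. Its angle with $\gamma_1$ is thus bounded away from $0$ and $\pi$. By Lemma~\ref{nochord}, rule segments from $\gamma_1$ into $O_1$ do not return to $C_1$, so they end at $A_1$. As before, this proves (a) for $i=1$ and shows that the straight parts of $C_1$ are taut.

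The rigid triangles $A_iN_iP_i$ and $A_iB_iN_i$ are adjacent within one face, so they undergo the same motion. Thus all corners of the square $N_1P_1P_2N_2$ move with $M'$, which proves (b). In particular $P_1P_2$ is taut. It follows that every rule segment in $M$ from a regular point of either curved crease ends on the other.

By (a), $F(C_i)$ is a dilated copy of the image of the curve halfway between $A_i$ and $C_i$. That curve is interior to $O_i$ except at its ends, so $F(C_i)$ is $C^1$. If two of our rule segments in $M$ ended at one point, so would all those between them, contradicting Lemma~\ref{nocone}. So the rule segments define an increasing bijection between cofinite subsets of $[0,s_0]$, and this extends to a homeomorphism $u$. The normals of $M$ at $\gamma_1(s)$ and $\gamma_2(u(s))$ agree. Along $\gamma_2$ the normal has nonzero derivative at regular points, by Proposition~\ref{crease}. Hence $u$ is $C^1$ wherever both ends are regular.
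\end{proof}

We now turn this ruling into a differential equation. General formulas for propagating a fold from one crease to the next appear in \cite{Alese}; the two cones allow a simpler form. Write $\gamma_1=\gamma_1(s)=(x_1,y_1)$ and $\gamma_2=\gamma_2(u(s))=(x_2,y_2)$, let $q_i$ be the slopes of the creases at these points, and put
\[
\nu=(y_2-y_1,\ x_1-x_2),\qquad h_i=\nu\cdot(1,q_i)>0 .
\]
Along the segment $\gamma_1\gamma_2$, the face $M$ has a constant differential $R(s)\colon\R^2\to\R^3$ and normal $n(s)$. They are continuous on $[0,s_0]$, because $F$ is $C^1$ inside $M$. The second fundamental form annihilates the direction of the segment, so for some scalar $\lambda(s)$,
\begin{equation}\label{frame}
R'v=\lambda(\nu\cdot v)\,n\quad(v\in\R^2),\qquad n'=-\lambda R\nu .
\end{equation}
Define $g_i(s)\in\R^2$ and $p_i(s)\in\R$ by
\begin{equation}\label{apex}
F(A_i)=F(z)+R(A_i-z+g_i)+p_in ,
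\end{equation}
where $z$ is any point of the segment $\gamma_1\gamma_2$. Thus $p_i$ is the height of the apex above the tangent plane. Differentiating $|F(A_i)-F(\gamma_i)|^2=|A_i-\gamma_i|^2$ shows that $g_i$ is normal to the crease, say $g_i=e_i(-q_i,1)$. Differentiating \eqref{apex} gives
\begin{equation}\label{full}
g_i'=\lambda p_i\nu,\qquad p_i'=-\lambda\,\nu\cdot(A_i-\gamma_i+g_i)\qquad(i=1,2).
\end{equation}
In components, the first equation says
\begin{equation}\label{slopes}
e_i\,\frac{dq_i}{ds}=-\lambda p_ih_i,\qquad e_i'=\lambda p_i(x_1-x_2).
\end{equation}

At $s=0$, Lemma~\ref{ruling}(b) gives
\[
e_1=d(1-\cos\rho_1),\quad e_2=-5(1-\cos\rho_2),\quad|p_1|=d|\sin\rho_1|,\quad|p_2|=5|\sin\rho_2| .
\]
Both slopes decrease, so \eqref{slopes} forces $p_1(0)$ and $p_2(0)$ to have opposite signs. Choose the sign of $n$ so that $p_1(0)>0$. The state now determines all initial values. We consider states near $(-1,4/5)$, and use on them the semialgebraic coordinates
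\[
\delta=\sqrt{d|\sin\rho_1|}>0,\qquad
\mu=(1+d\cos\rho_1+5\cos\rho_2)^2+(d|\sin\rho_1|+5|\sin\rho_2|)^2-(5-d)^2-9 .
\]
Up to a constant, $\mu$ is the squared distance between the folded apices.

\begin{proposition}\label{ode}
For states near $(-1,4/5)$, the equations \eqref{full} reduce to an initial value problem for $u$ and $p=p_1$:
\begin{equation}\label{reduced}
u'=\alpha_1\frac{s^2}p,\qquad(p^2)'=4s^2\big(\alpha_2s+\alpha_3d\,(u-s)\big),\qquad u(0)=0,\quad p(0)=\delta^2 .
\end{equation}
Here the $\alpha_j$ are analytic functions of $(s,u,p,\mu)$ near the origin, unchanged under $(s,u)\mapsto(-s,-u)$. At $s=u=p=0$ they equal $m(\mu),1,1$, where $m(0)=1$ and $m'(0)\ne0$. The functions $u,p$ of a proper folding agree with the solution of \eqref{reduced} for as long as that solution stays near the origin with $p>0$.
\end{proposition}
\begin{proof}
Differentiation shows that \eqref{full} preserves the relations
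\begin{equation}\label{relations}
\begin{gathered}
|A_i-\gamma_i+g_i|^2+p_i^2=|A_i-\gamma_i|^2,\\
|A_1+g_1-A_2-g_2|^2+(p_1-p_2)^2=(5-d)^2+9+\mu ,
\end{gathered}
\end{equation}
which hold initially. At $s=u=0$ the first two read $p_1^2=e_1(2d-e_1)$ and $p_2^2=-e_2(10+e_2)$. If also $p_1=0$ and $e_1=2d$, the third becomes $\mu=2(1-d)(e_2+1)$. By the implicit function theorem, $(e_1,e_2,p_2)$ near $(2d,-1,-3)$ is an analytic function of $(s,u,p,\mu)$. It has the stated symmetry because \eqref{relations} does.

We have $q_1=-s^3/(3d(1+s^2))$ and $q_2=-6u+O(u^3)$. In the following, $\approx$ denotes equality up to a symmetric analytic factor that equals $1$ at $s=u=p=0$. The case $i=1$ of \eqref{slopes} gives $\lambda\approx2s^2/p$. The case $i=2$ gives $u'\approx m(\mu)\lambda/2$, where $m=p_2/(3e_2)=\frac13\sqrt{-1-10/e_2}$ is evaluated at $s=u=p=0$. Finally
\[
p'=\lambda\big[(y_2-y_1)(x_1+e_1q_1)+(x_2-x_1)(e_1-d-y_1)\big],
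\]
and the two terms in brackets are $\approx s$ and $\approx d(u-s)$. This gives \eqref{reduced}.

In this region \eqref{full} is an analytic system for $u,e_1,e_2,p_1,p_2$. The functions of a proper folding are continuous and satisfy it off a finite set, so they agree with its unique solution.
\end{proof}

The creases were chosen so that the limiting state $\delta=\mu=0$ has an explicit solution. Bend $M$ into a cylinder over the Tschirnhausen cubic,
\[
F(s+s^3/3,\ y)=(s-s^3/3,\ y,\ s^2),\qquad F(A_1)=(0,d,0),\qquad F(A_2)=(0,5,-3).
\]
This map is isometric, and expanding the squares verifies $|F(A_i)-F(\gamma_i)|=|A_i-\gamma_i|$. So for $s>0$ and $\mu=0$, the differential equations in \eqref{reduced} have the solution
\begin{equation}\label{singular}
u=s,\qquad p=s^2\,\frac{1+s^2/3}{1+s^2}.
\end{equation}
It does not come from a proper folding, because its fold angle at $P_1$ is $180^\circ$.

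\section{Rule Segments Oscillate}

By Lemma~\ref{ruling}(c), the rule segments must use up both curved creases at the same time: $u(s_0)=s_0$. We now determine when this happens for small $\delta$. The mechanism, in which regular solutions spiral toward a singular one in logarithmic time, is known from equations of Emden--Fowler type \cite{JL}.

Put $T=\log(s/\delta)$, $\xi=u/s$, and $\eta=p^2/s^4$, and let a dot denote $d/dT$. Then \eqref{reduced} becomes
\begin{equation}\label{scaled}
\dot\xi=\alpha_1\eta^{-1/2}-\xi,\qquad\dot\eta=4\big(\alpha_2+\alpha_3d(\xi-1)-\eta\big).
\end{equation}
We first solve the \emph{model problem}, in which every $\alpha_j$ is replaced by $1$. Its solution, as a function of $T$, does not depend on $\delta$, and has $\xi\to0$ and $\eta\to\infty$ as $T\to-\infty$. The equilibrium $(1,1)$ has linearization
\[
J=\begin{pmatrix}-1&-1/2\\4d&-4\end{pmatrix},\qquad\text{with eigenvalues}\quad-\frac52\pm\sqrt{\frac94-2d}.
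\]
For $d=5/4$ the eigenvalues are $-\frac52\pm\frac i2$. For $d=9/8$ the matrix is a Jordan block with eigenvalue $-\frac52$ and eigenvector $(1,3)$. In either case, fix an inner product for which
\[
-2.55|w|^2\le\langle Jw,w\rangle\le-2.45|w|^2 .
\]

\begin{lemma}\label{model}
The model solution exists for all $T$, with $\eta$ bounded away from $0$. As $T\to\infty$,
\[
w_\infty(T):=(\xi-1,\eta-1)=e^{TJ}w_*+O(e^{-4.8T})
\]
for some $w_*\ne0$. If $d=9/8$, then $(J+\frac52)w_*\ne0$.
\end{lemma}
\begin{proof}
While $\eta>1$ we have $0<\xi<1$, and $e^T(1-\xi)$ increases. The derivative of $e^{4T}(\eta-1)$ is $-4de^{4T}(1-\xi)$, so $\eta$ reaches $1$ at some first time $T_1$. Before then $\dot\eta\ge-4d-4(\eta-1)\ge-4d\eta$, so $\eta(T)\le e^{4d(T_1-T)}$. Therefore
\[
\xi(T_1)=\int_{-\infty}^{T_1}e^{T-T_1}\eta^{-1/2}\,dT\ge\frac1{1+2d},
\qquad
0<v:=-\dot\eta(T_1)\le\frac{8d^2}{1+2d}.
\]
Eliminating $\xi$ gives the damped oscillator
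\[
\ddot\eta+5\dot\eta+U'(\eta)=0,\qquad U(\eta)=2(\eta-1)^2+4d(\sqrt\eta-1)^2 .
\]
Its energy $\dot\eta^2/2+U(\eta)$ has derivative $-5\dot\eta^2$ and equals $v^2/2$ at $T_1$. We have $v\le25/7$ for $d=5/4$ and $v\le81/26$ for $d=9/8$. In both cases $v^2/2<U(0)=2+4d$. So $\eta$ stays in a compact subset of $(0,\infty)$, and the solution converges to the unique equilibrium.

It follows that $w_\infty=O(e^{-2.4T})$. The nonlinear terms are then $O(e^{-4.8T})$, and variation of constants gives the expansion. The solution is not constant, and near the equilibrium $\frac d{dT}|w_\infty|\ge-2.6|w_\infty|$. Hence $w_*\ne0$.

Now let $d=9/8$, and put $z=1-\eta$, $t=T-T_1$, and $Z=e^{5t/2}z$. Then $Z(0)=0$, $\dot Z(0)=v$, and
\[
\ddot Z=-e^{5t/2}G(z),\qquad G(z)=\tfrac92\big((1-z)^{-1/2}-1-z/2\big)\ge0 .
\]
So $z\le vte^{-5t/2}<1/2$. The power series $G(z)=\frac{27}{16}z^2+\cdots$ has positive coefficients and $G(\frac12)<0.74$, so $G(z)\le\frac{27}{16}z^2+3z^3$ on $[0,\frac12]$. As long as $Z\ge0$, we get
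\[
\dot Z\ge v-\int_0^\infty\Big(\tfrac{27}{16}v^2t^2e^{-5t/2}+3v^3t^3e^{-5t}\Big)dt
=v\Big(1-\frac{27v}{125}-\frac{18v^2}{625}\Big)\ge\frac v{25}.
\]
Thus $Z$ stays positive and is unbounded. If $(J+\frac52)w_*$ were zero, $Z$ would be bounded.
\end{proof}

\begin{theorem}\label{asymptotics}
For every sufficiently small $s_0$ there are $\bar\delta,\bar\mu>0$ with the following property. For $0<\delta<\bar\delta$ and $|\mu|<\bar\mu$, the solution of \eqref{reduced} exists on $[0,s_0]$, with $\eta$ bounded below by an absolute positive constant, and with $\frac12<\eta<2$ for $s\ge s_0/2$. The mismatch $E(\delta,\mu)=u(s_0)-s_0$ is continuous and satisfies
\[
E(\delta,\mu)=K\big(\mu-\delta^{5/2}f_d(\log\delta)\big)+O(\delta^3+\delta|\mu|+\mu^2),
\]
where
\[
f_{5/4}(t)=K'\cos(t/2+K''),\qquad f_{9/8}(t)=K't+K'' .
\]
The constants depend on $d$ and $s_0$, and $K,K'\ne0$.
\end{theorem}
\begin{proof}
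Let $w$ be $(\xi,\eta)$ minus its value on the explicit solution \eqref{singular}. By the symmetry of the $\alpha_j$, system \eqref{scaled} takes the form
\[
\dot w=f(w,s^2,\mu),
\]
with $f$ analytic near the origin and $f(0,s^2,0)=0$. The model problem is $\dot w=f(w,0,0)$. Choose a small ball about $w=0$ on which $\langle D_wf\,v,v\rangle\le-2.4|v|^2$ for all small $s$ and $\mu$. Choose $T_0$ so that $w_\infty(T_0)$ lies in its interior.

\emph{Up to time $T_0$.} In the variables $s/\delta$, $u/\delta$, $p/\delta^2$, problem \eqref{reduced} is a regular $O(\delta^2+|\mu|)$ perturbation of the model problem on a fixed compact interval. So its solution exists up to time $T_0$, and $w(T_0)=w_\infty(T_0)+O(\delta^2+|\mu|)$.

\emph{After time $T_0$.} For small $\mu$ the solution cannot leave the ball. This proves existence and the bounds on $\eta$, and also
\[
w=O(e^{-2.4T}+|\mu|).
\]
Since $f(w_\infty,s^2,\mu)-f(w_\infty,0,0)=O(s^2e^{-2.4T}+|\mu|)$, the same contraction gives $w-w_\infty=O(s^2e^{-2.4T}+|\mu|)$. At $s=\sqrt\delta$ we have $e^{-T}=\sqrt\delta$, so there
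\[
w=(s/\delta)^Jw_*+O(\delta^{2.2}+|\mu|).
\]

\emph{From $\sqrt\delta$ to $s_0$.} Write
\[
\dot w=J(s^2)w+\mu\,b(s^2)+O(|w|^2+\mu^2),\qquad J(0)=J,\quad b(0)=(m'(0),0).
\]
In the variable $s^2$, the linear part has a regular singular point with residue $J/2$. No two eigenvalues of the residue differ by a nonzero integer. So there is a fundamental matrix $L(s^2)s^J$ with $L$ analytic and $L(0)=I$ \cite[Chapter 4]{CL}. The propagator from $s$ to $s_0$ is
\[
\Gamma(s)=L(s_0^2)\,(s_0/s)^JL(s^2)^{-1}=O(s^{2.4}).
\]
Apply variation of constants. The error at $s=\sqrt\delta$, and the replacement of $L(\delta)$ by $I$, contribute $O(\delta^{3.4}+\delta^{1.2}|\mu|)$. The quadratic terms contribute $O(\delta^{3.6}+\mu^2)$. Extending the integral of the term $\mu b$ down to $0$ costs $O(\delta^{1.2}|\mu|)$. Hence at $s=s_0$,
\[
w=L(s_0^2)(s_0/\delta)^Jw_*+\mu\int_0^{s_0}\Gamma(s)b(s^2)\frac{ds}s+O(\delta^3+\delta|\mu|+\mu^2).
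\]
The first component of $w$ is $E/s_0$.

As $s_0\to0$, the integral tends to $-J^{-1}b(0)$, whose first component is $2m'(0)/(2+d)\ne0$. So $K\ne0$ for small $s_0$. For $d=5/4$, a nonzero linear functional of $e^{TJ}w_*$ is a nonzero multiple of $e^{-5T/2}\cos(T/2+\text{const})$. For $d=9/8$, we have $e^{TJ}w_*=e^{-5T/2}\big(w_*+T(J+\frac52)w_*\big)$. Here $(J+\frac52)w_*$ is a nonzero multiple of $(1,3)$, and its first component remains nonzero after applying $L(s_0^2)$ if $s_0$ is small. So $K'\ne0$ in both cases.
\end{proof}

We take $\bar\delta$ and $\bar\mu$ rational and as small as needed. Call a state near $(-1,4/5)$ \emph{admissible} if $0<\delta<\bar\delta$ and $|\mu|<\bar\mu$.

\begin{corollary}\label{zeros}
If a properly folded pleat has an admissible state, then $E(\delta,\mu)=0$. Moreover:
\begin{enumerate}
\item[(a)] For $d=5/4$ there is a constant $t_0$ such that every zero of $E(\delta,0)$ satisfies $\log\delta=t_0-2\pi n+O(\sqrt\delta)$ for some integer $n$. Every sufficiently large $n$ occurs.
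\item[(b)] For $d=9/8$, every zero of $E$ satisfies $\mu\delta^{-5/2}=K'\log\delta+K''+O(\sqrt\delta)$. Every sufficiently small $\delta$ occurs.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim follows from Lemma~\ref{ruling}(c) and Proposition~\ref{ode}. At a zero of $E$, absorbing the terms $\delta|\mu|$ and $\mu^2$ gives $\mu=O(\delta^{2.4})$, and then $\mu=\delta^{5/2}f_d(\log\delta)+O(\delta^3)$. Both estimates follow. The zeros exist by the intermediate value theorem.
\end{proof}

\section{Existence of the Folded Pleat}\label{existence}

Conversely, every zero of $E$ is realized without self-intersection. This needs care, because $O_1$ lies almost flat against $M$ and, as $d>1$, overhangs the second crease. We show that $M$ is convex, with $O_1$ inside it and $O_2$ outside.

\begin{theorem}\label{exists}
Let $s_0$, and then $\eps,\bar\delta,\bar\mu$, be sufficiently small. Every admissible state with $E(\delta,\mu)=0$ is the state of a map $F$ of the pleat that satisfies Definition~\ref{proper}, except that flaps and splints may be unfolded. This map is locally bi-Lipschitz at every point of the flaps and splints, and $\zeta_\la,\zeta_\lb,\zeta_\lc$ have real parts in $(\frac12,1)$.
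\end{theorem}
\begin{proof}
Take the solution of \eqref{full}. For $s>0$, both $\lambda$ and $u'$ are positive, and they are bounded by an absolute constant. Also $u(s_0)=s_0$. The segments $\gamma_1\gamma_2$ move forward at both ends, so they foliate the part of $M$ between $P_1P_2$ and $Q_1Q_2$.

\emph{Construction.} Solve \eqref{frame}, starting from the standard frame. Define $F(\gamma_1(s))=\int_0^sR\gamma_1'$, and put
\[
F(z)=F(\gamma_1)+R(z-\gamma_1)\qquad\text{for $z$ on the segment }\gamma_1\gamma_2 .
\]
Since $\nu\cdot(z-\gamma_1)=0$, we have $dF=R$, so $F$ is isometric. It is analytic on this closed region except at $P_2$, where $u'=0$. Extend it to the rest of $M$ by the rigid motions at $s=0$ and $s=s_0$.

By \eqref{full}, the right side of \eqref{apex} is constant; take it as the definition of $F(A_i)$. By \eqref{relations}, and because $g_i$ is normal to the crease, $|F(A_i)-F(z)|=|A_i-z|$ for all $z\in C_i$. Map each segment $A_iz$ affinely. This cone map preserves arclength on $C_i$ and distance to the apex, so it is isometric. It is $C^1$ away from the apex. It is $C^2$ over each $\gamma_i$; for $i=2$ this holds up to $P_2$ because $\lambda/u'$ is continuous. Extend it rigidly over the triangle $A_iB_iN_i$ and over the splint on $A_iV$. The fold angles along $C_i$ are nontrivial, since $p_1>0>p_2$.

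\emph{The part $x\ge0$.} The frame turns by $O(s_0)$ in total. So on each of $M$, $O_1$ with its splint, and $O_2$ with its splint, $dF$ is within $O(s_0)$ of a constant. In each of these regions, any two points are joined by a path whose length is at most an absolute constant times their distance. Hence $F$ is bi-Lipschitz on each of them.

To separate the three, let $H_s(X)=(X-F(\gamma_1(s)))\cdot n(s)$ be the height of $X\in\R^3$ above the tangent plane at $s$. Then
\[
\frac d{ds}H_s(X)=-\lambda\,(X-F(\gamma_1))\cdot R\nu .
\]
The vector $R\nu$ is perpendicular to the folded rule segment, and it and the tangents of both folded creases are within $O(s_0)$ of the first coordinate direction. So for $z\in C_1\cup C_2$, the height $H_s(F(z))$ decreases while $z$ is ahead of the rule segment, and increases once $z$ is behind it. Its minimum is therefore $0$. Every point of $M$ with $x\ge0$ lies on a taut segment from $C_1$ to $C_2$, and $H_s(F(A_i))=p_i(s)$. We conclude that
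\[
\min_sH_s\circ F\quad\text{is positive on }O_1\setminus C_1,\quad\text{zero on }M,\quad\text{and negative on }O_2\setminus C_2 .
\]

These signs extend to the splints, apart from the point $V$. The corners of the splint on $A_iV$ and of its flaps, other than $A_i$ and $V$, approach the quarter points and midpoint of $A_iV$ as $\eps\to0$. For $i=2$, the height $H_{s_0}$ at those three points is at most $p_2(s_0)/4<-1/2$. For $i=1$, the height $H_s$ there is at least $\big(p_1(s)+H_s(F(V))\big)/4$. This has a positive lower bound depending only on $s_0$. Indeed $p_1$ and $\lambda$ are bounded below on $[s_0/2,s_0]$ by Theorem~\ref{asymptotics}, and the bound on $\lambda$ bounds $H_s(F(V))$ below for $s\le s_0/2$. So one $\eps$ works for all states, and $F$ is injective on the part $x\ge0$.

\emph{The part $x\le0$.} Points with $x>0$ are mapped to points with positive first coordinate. For $x\le0$ the map preserves $x$, so we check cross-sections. The profile at $x=0$ is a simple Z-shaped path in $\C$. It runs from a point just above $d$ to $0$, then to $1$, and then to a point near $5-3i$. Use this profile through column 3, prolonging its ends for the horizontal splints and flaps.

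In column 5, the bars $\la^3$ and $\lb^3$, each of length $3/8$, must join a point just above $1/8$ to the point $5/8$. Let them bend downward. The profile remains simple. The directions $\zeta_\la,\zeta_\lb$ have real parts near $2/3$, and $\zeta_\lc$ has real part near $4/5$.

Leave all flaps unfolded, with one exception: the flap on the lower edge of $O_2'$ in column 2 would pierce $O_1'$, so we lay it in the plane of $M'$. Every flap then follows the profile of the nearest full column, or is a short prolongation that meets it only at its starting point. So all cross-sections are embedded.

Near each point of a flap or splint other than $A_1$ and $A_2$, the map is piecewise affine and injective. Near $A_i$ its differential is almost constant. In both cases it is locally bi-Lipschitz.
\end{proof}

\section{Nonexistence of a Foldability Algorithm}

We use Matiyasevich's theorem in the form with nine unknowns \cite{Mat,Jones}: no algorithm decides whether a polynomial $\Phi\in\mathbb Z[x_1,\dots,x_9]$ has a root in nonnegative integers. The idea of testing such an equation on approximate integers supplied by an oscillating function is due to Richardson \cite{Richardson}.

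\begin{theorem}\label{main}
There is an algorithm that, given $\Phi\in\mathbb Z[x_1,\dots,x_9]$, outputs finitely many crease patterns such that $\Phi$ has a root in nonnegative integers if and only if at least one of the patterns has a proper folding. Each pattern has rational vertices, and its creases are straight except for 44 translates of three fixed quartic arcs.

Consequently, it is undecidable whether a crease pattern has a proper folding.
\end{theorem}
\begin{proof}
Fix rational $s_0,\eps,\bar\delta,\bar\mu$ that work for both values of $d$. These numbers, and the integer $K_0$ below, do not depend on $\Phi$ and are built into the algorithm.

\emph{Counters.} A \emph{counter} is a pair of pleats, one with $d=5/4$ and one with $d=9/8$. We will require their states to be admissible and of the form $(\delta,0)$ and $(\delta,\mu)$, with the same $\delta$. The \emph{value} of the counter is $Y=\mu\delta^{-5/2}$. If both states are zeros of $E$, then Corollary~\ref{zeros} gives an integer $n$ with
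\[
\log\delta=t_0-2\pi n+O(\sqrt\delta),\qquad Y=an+b+O(\sqrt\delta),
\]
for constants $a\ne0$ and $b$. Every sufficiently large $n$ occurs.

Take eleven counters, numbered $0,\dots,10$. Require that $\delta_j\le\delta_0$ for all $j$, and that $100<\delta_0/\delta_{10}<1000$. Since $e^{2\pi}\approx535$ and $\bar\delta$ is small, the last condition says that $n_{10}=n_0+1$. Put
\[
X_j=\frac{Y_j-Y_0}{Y_{10}-Y_0}\qquad(j=1,\dots,9).
\]
For a suitable integer $K_0$, the integer point $(n_j-n_0)_j$ then lies in the box
\[
\big\{x\in\R^9:\ |x_j-X_j|\le K_0\sqrt{\delta_0}\,(1+|X_j|)\text{ for all }j\big\}.
\]
Our last requirement is that $Y_{10}\ne Y_0$, and that every point $x$ of this box satisfy $|\Phi(x)|<1$ and $x_j>-1$ for all $j$.

None of these requirements mentions $E$. By \eqref{read}, they form a first-order condition on the numbers $1-\re\zeta_\la$, $1-\re\zeta_\lb$, $1-\re\zeta_\lc$ of the 22 pleats. By quantifier elimination \cite{Tarski}, they define a computable semialgebraic set $S\subseteq(0,\frac12)^{66}$.

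\emph{The patterns.} Apply Lemma~\ref{arithmetic} to $S$. Discard any system that identifies two of the labels $\la,\lb,\lc,\lm$ of one pleat. For each remaining system, form a word $W$ that contains the sixth columns $\la^3\lb^3\lm^3\lc^{40}$ of the 22 pleats, each with its designated labels. Surround each of these by runs of $\lm$ longer than ten times the diameter of a pleat, and append enough spare letters for Lemma~\ref{wall}. Build the wall of that lemma, and attach the pleats along its right side, in place of the flaps there. This is the crease pattern. Its curved creases are translates of $\gamma_2$ and of the two versions of~$\gamma_1$.

\emph{A folding gives a root.} Suppose that one of the patterns has a proper folding. By Lemmas~\ref{wall}(a) and~\ref{arithmetic}(a), the states of its pleats meet all our requirements. In particular they are admissible, so they are zeros of $E$ by Corollary~\ref{zeros}. Hence the box contains an integer point. That point is nonnegative and has $|\Phi|<1$, so it is a root.

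\emph{A root gives a folding.} Let $(k_1,\dots,k_9)$ be a root. Choose zeros of $E$ for the counters with $n_j=n_0+k_j$ and $n_{10}=n_0+1$, using the same states whenever the integers agree. As $n_0\to\infty$ the box shrinks to the root, so all requirements hold for large $n_0$.

Fold the pleats by Theorem~\ref{exists}. By Lemma~\ref{arithmetic}(b), their directions extend to a shallow solution of one of the systems. That system was not discarded, because $\zeta_\la,\zeta_\lb,\zeta_\lc,1$ are distinct in each pleat. Fold its wall by Lemma~\ref{wall}(b). The long runs of $\lm$ keep different pleats apart. The wall and the pleats share first coordinates only in the sixth columns, where the cross-section argument of Lemma~\ref{wall} applies. So the whole map is injective.

It remains to fold the unfolded splints and flaps. Each can be turned about its base, carrying only its own flaps with it. A small turn changes the map by a function with small Lipschitz constant, and the map is locally bi-Lipschitz at the points concerned. By compactness, it stays injective when all turns are small enough. The result is a proper folding.

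An algorithm for foldability, run on each of the patterns, would thus decide whether $\Phi$ has a root.
\end{proof}

\begin{corollary}
It is undecidable whether a mountain-valley pattern has a proper folding.
\end{corollary}
\begin{proof}
In the foldings that we construct, each crease is a mountain or a valley throughout. So we may replace each pattern by the list of all its mountain-valley assignments.
\end{proof}

\begin{corollary}
For every sound, recursively axiomatized theory, there is a crease pattern that has no proper folding but for which the theory does not prove this.
\end{corollary}
\begin{proof}
Otherwise we could decide whether $\Phi$ has a root by searching in parallel for a root and for proofs that none of its patterns fold.
\end{proof}

\begin{corollary}\label{gap}
For every computable function $f$ with positive integer values, there is a foldable crease pattern, of some description length $n$, all of whose proper foldings have a fold angle within $1/f(n)$ of $\pm180^\circ$.
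\end{corollary}
\begin{proof}
Otherwise, whenever $\Phi$ has a root, one of its patterns would have a folding with a computable lower bound on every $\delta_j$. This bounds the integers $n_j$, and hence the size of some root. A finite search would then decide whether $\Phi$ has a root.
\end{proof}

\section{Simpler Paper and Simpler Creases}

Three features of our construction invite further work. The first is holes. They carry the arithmetic, and they let the wall hold the pleats in position. We conjecture that foldability remains undecidable on a square sheet.

The second is the degree of the creases. The oscillation comes from the flat point of $\gamma_1$, where the fold angle can approach $180^\circ$ while the adjacent faces barely bend. Conics have no flat points, so patterns of segments and circular or conic arcs would need a different idea.

The third is the sharpness of the folds, which by Corollary~\ref{gap} exceeds every computable bound. It remains open whether foldability becomes decidable when fold angles must stay a prescribed distance from $0$ and $\pm180^\circ$.

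\end{document}
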